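# A short proof of the orthonormal spectral cluster bounds for $C^s$ metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenin, Nguyen and Su proved $L^q$ bounds for orthonormal systems in spectral clusters on compact manifolds with $C^s$ metrics, $0\le s\le 2$. We give one short proof of all three of their theorems, endpoints included. It uses no pseudodifferential calculus and no parametrix, and it assumes no earlier dispersive or eigenfunction estimate.

## 1. Introduction

Let $M$ be a smooth closed manifold of dimension $n\ge2$ with a uniformly positive definite metric $g$ of class $C^s$, $0\le s\le2$. For $s=0,1,2$ this means bounded measurable, Lipschitz and $C^{1,1}$, respectively. Let $P=-\Delta_g$ be defined by its quadratic form. For $\lambda\ge1$ let
$$E_\lambda=\operatorname{Ran}\mathbf 1\big(\sqrt P\in[\lambda,\lambda+\lambda^{(1-s)_+}]\big),$$
a finite-dimensional space. Put $q_n=\frac{2(n+1)}{n-1}$ and
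$$
\big(\delta(q),\alpha(q)\big)=\begin{cases}\Big(\frac{n-1}2\big(\frac12-\frac1q\big),\ \frac{2q}{q+2}\Big),&2\le q\le q_n,\\[4pt] \Big(n\big(\frac12-\frac1q\big)-\frac12,\ \frac{q(n-1)}{2n}\Big),&q_n\le q\le\infty,\end{cases}
$$
$$\delta_s(q)=\delta(q)+\tfrac{2-s}{2+s}\min\big\{\delta(q),\tfrac1q\big\}+(1-s)_+\big(\tfrac12-\tfrac1q\big).$$

**Theorem.** *There is a constant $C$ such that for every $\lambda\ge1$, every orthonormal system $(u_j)\subset E_\lambda$ and all $\nu_j\in\mathbb C$, the density $\rho=\sum_j\nu_j|u_j|^2$ satisfies:*

*(a) $\|\rho\|_{L^{q/2}(M)}\le C\lambda^{2\delta_s(q)}\|\nu\|_{\ell^{\alpha(q)}}$ for $2\le q\le\infty$;*

*(b) $\|\rho\|_{L^{q/2}(Q)}\le C\lambda^{2\delta(q)+(1-s)_+}\|\nu\|_{\ell^{\alpha(q)}}$ for $q_n\le q\le\infty$ and every coordinate cube $Q$ of side $\lambda^{-\frac{2-s}{2+s}}$.*

*The constant depends only on $M$, $s$, and the ellipticity and $C^s$ norm of $g$.*

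### Previous results

For one function, (a) is due to Sogge [So] for smooth metrics, to Smith [Sm1, Sm2] for $1\le s\le2$, and to Koch, Smith and Tataru [KST] for $s<1$. For orthonormal systems and smooth metrics it is due to Frank and Sabin [FS2].

The Theorem combines Theorems 1.1–1.3 of Cuenin, Nguyen and Su [CNS], who state (b) for $1\le s<2$. To my knowledge theirs is the only existing proof; their later paper [CNS2] concerns improvements under nonpositive curvature.

The proof in [CNS] imports the dispersive estimate of Koch and Tataru [KT] and the $L^\infty$ bounds of [Sm2, KST]. It passes from clusters to resolvents, localizes to cones, factorizes the operator in a rough Weyl calculus, and applies a multilinear Hardy–Littlewood–Sobolev inequality. This gives the case $s=2$. Two further rounds of localization and rescaling give $1\le s<2$ and then $s<1$.

### What is new

The exponents are those of [CNS]; the contribution is the proof. It has three simplifications.

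1. We compare $P$ with an explicit bounded operator $H$ made of multiplication operators and Fourier multipliers. The kernel bound we need for $H$ comes from the Leibniz rule and Gronwall's lemma (§2). No conic localization or factorization is needed.
2. One application of the three lines theorem to a function of $H$ gives the local orthonormal estimate (§3).
3. One multiplier identity bounds the mass in a small ball (§4). With it, the local estimates sum in one step, for all $s\in[0,2]$ at once (§5).

Several ideas are borrowed. Following wave packets under an exact propagator, after rescaling to unit time, comes from [KT]. The scales $R$ and $T$ in §5 come from [Sm2, KST]. The use of Stein's analytic interpolation in Schatten classes, followed by duality, is from [FS1]; see [JXZ] for the duality for Bessel families. The multiplier is of Morawetz type, in the spirit of [PV].

Besides the Riesz–Thorin theorem, we quote two textbook results. Here $\mathfrak S^r$ is the Schatten class.

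**(S)** [Si, Theorem 2.9]. Let $c>1$. Let $A_\zeta$ be a bounded continuous family of compact operators on the strip $0\le\operatorname{Re}\zeta\le c$, analytic inside. If $\|A_\zeta\|\le M_0$ for $\operatorname{Re}\zeta=0$ and $\|A_\zeta\|_{\mathfrak S^2}\le M_1$ for $\operatorname{Re}\zeta=c$, then $\|A_1\|_{\mathfrak S^{2c}}\le M_0^{1-1/c}M_1^{1/c}$.

**(M)** [GT, Theorem 8.17]. Let $A$ be a real, bounded, measurable, uniformly elliptic matrix. Every $H^1$ solution of $\operatorname{div}(A\nabla U)=0$ in a ball $B_r\subset\mathbb R^N$ satisfies $\|U\|^2_{L^\infty(B_{r/2})}\lesssim r^{-N}\|U\|^2_{L^2(B_r)}$.

### Notation

We write $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the $L^2$ operator norm. Set
$$p=\frac{q_n}2=\frac{n+1}{n-1},\qquad \alpha=\alpha(q_n)=\frac{n+1}n .$$
Then $\alpha<p$, and the dual exponents are $p'=\frac{n+1}2$ and $\alpha'=n+1$.

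Throughout, $a$ is a real symmetric matrix function and $m$ a real function on $\mathbb R^n$, with $\Lambda^{-1}\le a,m\le\Lambda$. Put $K=8\Lambda$. Fix $\varphi\in C_c^\infty(\mathbb R^n;[0,1])$ equal to $1$ for $|\xi|\le K$ and to $0$ for $|\xi|\ge2K$.

Fix also an even Schwartz function $k\ge0$ with $\int k=1$, with $k>0$ on $[-\frac12,\frac12]^n$, and with $\hat k$ supported in the unit ball. The normalized square of the Fourier transform of a narrow even bump will do.

## 2. A kernel estimate

Let $\beta(\xi)=\varphi(\xi/4)\,\xi$, so that $\beta(\xi)=\xi$ for $|\xi|\le4K$. For $0<h\le1$ define a bounded self-adjoint operator and its symbol by
$$H=\sum_{i,j}\beta_i(hD)\,a^{ij}(x)\,\beta_j(hD)-m(x),\qquad \sigma(x,\xi)=a(x)\beta(\xi)\cdot\beta(\xi)-m(x).\tag{1}$$
In this section we assume, for some $0<\varepsilon\le1$, that
$$|\partial^\gamma(a,m)|\le\varepsilon\, C_\gamma\, h^{-(|\gamma|-2)_+/2}\qquad(|\gamma|\ge1).\tag{2}$$

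For $z=(y,\eta)\in\mathbb R^{2n}$, let $z_t=(x_t,\xi_t)$ solve $\dot x=\partial_\xi\sigma$, $\dot\xi=-\partial_x\sigma$ with $z_0=z$. Put
$$Z_z=h^{-1/2}(x-y,\ hD-\eta),\qquad \|v\|_{l,z}^2=h^{-n/2}\sum_Y\|Yv\|^2,$$
where $Y$ runs over all words of length at most $l$ in the $2n$ components of $Z_z$. Call $v$ a *packet at $z$* if $\|v\|_{l,z}\lesssim_l1$ for every $l$, uniformly in all parameters.

If we write
$$v(x)=e^{i\eta\cdot(x-y)/h}\,\psi\big((x-y)/\sqrt h\big),$$
then $Z_z$ acts on the *profile* $\psi$ as $(x,D)$. So $v$ is a packet exactly when $\psi$ is bounded in the Schwartz space. In particular, a packet satisfies $|v(x)|\lesssim_N\langle(x-y)/\sqrt h\rangle^{-N}$.

**Lemma 1.** *If $v$ is a packet at $z$, then so are $\varphi(hD)v$ and $h^{-1/2}(H-\sigma(z))v$. For $|t|\le4$, the function $e^{-itH/h}v$ is a packet at $z_t$.*

*Proof.* Call $F=f(x)$ or $F=f(hD)$ *tame* if $|\partial^\gamma f|\lesssim_\gamma h^{-(|\gamma|-1)_+/2}$ for all $\gamma$. Its symbol $\sigma_F(z)$ is $f(y)$ or $f(\eta)$, respectively. We claim that
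$$\|Fv\|_{l,z}\lesssim\|v\|_{l,z},\qquad\|(F-\sigma_F(z))v\|_{l,z}\lesssim\sqrt h\,\|v\|_{l+1,z}.\tag{3}$$
Indeed, $f(x)$ multiplies the profile by $f(y+\sqrt h\,x)$. This function is bounded, differs from $f(y)$ by $O(\sqrt h|x|)$, and has all derivatives of positive order $O(\sqrt h)$. So (3) follows from the Leibniz rule. For $f(hD)$, take the Fourier transform of the profile.

The bounds (3) extend to finite sums of products of tame operators, with symbols added and multiplied, because
$$FG-\sigma_F\sigma_G=F(G-\sigma_G)+\sigma_G(F-\sigma_F).$$
This proves the first assertion.

Next, $\frac ih[f(hD),x]=(\nabla f)(hD)$ and $\frac ih[f(x),hD]=-\nabla f(x)$. By (2), $\nabla a$ and $\nabla m$ are tame. Hence (3) holds for the components of $V=\frac ih[H,(x,hD)]$, and $\sigma_V=(\partial_\xi\sigma,-\partial_x\sigma)$.

Let $\mathcal D=\partial_t+iH/h$ and $v_t=e^{-itH/h}v$. Since $H$ is bounded in every norm $\|\cdot\|_{l,z}$, the map $t\mapsto v_t$ is smooth with values in the Schwartz space. We have
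$$\mathcal Dv_t=0,\qquad[\mathcal D,Z_{z_t}]=h^{-1/2}(V-\dot z_t)=h^{-1/2}\big(V-\sigma_V(z_t)\big).$$
Let $Y$ be a word of length at most $l$ in $Z_{z_t}$. Then $\mathcal DYv_t$ is a sum of terms in which one letter of $Y$ is replaced by a component of this commutator. By (3), $h^{-n/4}\|\mathcal DYv_t\|\lesssim\|v_t\|_{l,z_t}$.

Since $H$ is self-adjoint, $\frac d{dt}\|Yv_t\|^2=2\operatorname{Re}\langle Yv_t,\mathcal DYv_t\rangle$. Summing over $Y$ gives $\big|\frac d{dt}\|v_t\|^2_{l,z_t}\big|\lesssim\|v_t\|^2_{l,z_t}$, and Gronwall's lemma finishes the proof. ∎

**Lemma 2.** *Let $\varepsilon$ be small enough, depending on $n$, $\Lambda$ and the $C_\gamma$. If $b$ is smooth and supported in $[1,4]$, then the kernel $\mathcal K$ of $\int b(t)\,\varphi(hD)e^{-itH/h}\varphi(hD)\,dt$ satisfies*
$$|\mathcal K(x,y)|\lesssim\|b\|_{C^{n+2}}\,h^{-\frac{n-1}2}\big(\mathbf 1_{\{C^{-1}\le|x-y|\le C\}}+h^{1/2}\big).$$

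*Proof.* Fix $y$ and let $N=n+2$. Let $v_\eta$ be the packet at $(y,\eta)$ with profile $k/k(0)$. Fourier inversion gives $\delta_y=(2\pi h)^{-n}\int v_\eta\,d\eta$. Since $\hat v_\eta$ is supported in $|h\xi-\eta|\le1$,
$$\varphi(hD)\delta_y=(2\pi h)^{-n}\int_{|\eta|\le3K}\varphi(hD)v_\eta\,d\eta .$$
Write $\sigma_0=\sigma(y,\eta)$ and $u_\eta(t,\cdot)=\varphi(hD)e^{-it(H-\sigma_0)/h}\varphi(hD)v_\eta$. Then
$$\mathcal K(x,y)=(2\pi h)^{-n}\int_{|\eta|\le3K}\int b(t)\,e^{-it\sigma_0/h}\,u_\eta(t,x)\,dt\,d\eta .$$

Each derivative $\sqrt h\,\partial_t$ of $u_\eta$ inserts a factor $-ih^{-1/2}(H-\sigma_0)$ to the right of the propagator. By Lemma 1, $(\sqrt h\,\partial_t)^ju_\eta$ is therefore a packet at $z_t$ for every $j$. Integrate by parts $N$ times in $t$, using
$$(1-\sqrt h\,\partial_t)e^{-it\sigma_0/h}=(1+i\sigma_0/\sqrt h)\,e^{-it\sigma_0/h}.$$
With $\Phi(t,\eta)=(x_t-y,\ \sigma(y,\eta))\in\mathbb R^{n+1}$, this gives
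$$|\mathcal K(x,y)|\lesssim\|b\|_{C^N}\,h^{-n}\int_1^4\!\!\int_{|\eta|\le3K}\Big\langle\frac{\Phi(t,\eta)-(x-y,0)}{\sqrt h}\Big\rangle^{-N}d\eta\,dt.\tag{4}$$

We now study $\Phi$. Since $|\dot\xi|\lesssim\varepsilon$, the trajectories stay in the region $|x-y|\lesssim1$, $|\xi|<4K$. By (2), the Hamilton field there is $O(\varepsilon)$-close in $C^1$ to the linear field $(2a(y)\xi,0)$. By Gronwall's lemma, $\Phi$ is $O(\varepsilon)$-close in $C^1$, on the convex domain of integration, to
$$\Phi_0(t,\eta)=\big(2t\,a(y)\eta,\ a(y)\eta\cdot\eta-m(y)\big).$$

Let $\Omega$ be the part of the domain where $|\sigma_0|\le m(y)/2$. On $\Omega$ we have $|\eta|\approx1$. Moreover $\Phi_0|_\Omega$ has a Lipschitz inverse, because $\Phi_0(t,\eta)=(X,\sigma_0)$ implies
$$4t^2=\frac{a(y)^{-1}X\cdot X}{m(y)+\sigma_0},\qquad\eta=\frac{a(y)^{-1}X}{2t}.$$
So for small $\varepsilon$ the map $\Phi$ is bi-Lipschitz on $\Omega$, and $|x_t-y|\approx1$ there.

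By a change of variables, the integral in (4) over $\Omega$ is $O(h^{(n+1)/2})$. Off $\Omega$ the integrand is $O(h^{N/2})$. If $|x-y|\notin[C^{-1},C]$ with $C$ large, it is $O(h^{N/2})$ on $\Omega$ as well. Since $N=n+2$, the lemma follows. ∎

From now on $\varepsilon$ is fixed as in Lemma 2.

## 3. The orthonormal estimate for $H$

**Proposition 3.** *Let $0<h\le R\le1$, and define $H$ by (1) with coefficients satisfying*
$$|\partial^\gamma(a,m)|\le C_\gamma R^{-|\gamma|}(R/h)^{(|\gamma|-2)_+/2}\qquad(|\gamma|\ge1).\tag{5}$$
*Put $S=\varphi(hD)(1+iRH/h)^{-1}$. Let $(f_j)$ be a finite family in $L^2(\mathbb R^n)$ with $\sum_j|\langle f_j,\psi\rangle|^2\le\|\psi\|^2$ for all $\psi$. Then for all $\nu_j\ge0$,*
$$\Big\|\sum_j\nu_j|Sf_j|^2\Big\|_{L^p}\lesssim R^{-1}h^{-1/p}\Big(\sum_j\nu_j^\alpha\|f_j\|^2\Big)^{1/\alpha}.$$

*Proof.* **An analytic family.** Choose $\theta\in C_c^\infty(-\varepsilon,\varepsilon)$ of the form $\theta(t)=\int e^{it\omega}d\mu(\omega)$, with $\mu$ a probability measure. For example, convolve an even bump with itself and normalize. For $\tau\in\mathbb R$ and $\operatorname{Re}\zeta\ge0$ define
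$$F_\zeta(\tau)=R^\zeta\int\big(1+i(R\tau-\omega)\big)^{-\zeta}d\mu(\omega),\qquad G_\zeta=\varphi(hD)F_\zeta(H/h)\varphi(hD).$$
Directly from the definition, $|F_\zeta|\le e^{\pi|\zeta|/2}$ and $\operatorname{Re}F_1(\tau)\gtrsim R/(1+R^2\tau^2)$. Hence
$$\|G_\zeta\|\le e^{\pi|\zeta|/2},\qquad 0\le SS^*\le CR^{-1}\operatorname{Re}G_1.\tag{6}$$

**Its kernel.** We claim that
$$|G_\zeta(x,y)|\lesssim e^{C|\zeta|}h^{-\frac{n-1}2}\qquad\text{for }\operatorname{Re}\zeta=\tfrac{n+1}2.\tag{7}$$
Euler's integral for $\Gamma$ gives
$$G_\zeta=\frac1{\Gamma(\zeta)}\int_0^\infty t^{\zeta-1}e^{-t/R}\theta(t/R)\,\varphi(hD)e^{-itH/h}\varphi(hD)\,dt .$$
Insert a smooth partition of unity $1=b_0(t/h)+\sum_rb(t/r)$ on $t>0$. Here $r=h,2h,4h,\dots$, the function $b_0$ vanishes for $t\ge2$, and $\operatorname{supp}b\subset[1,4]$. Only $r\le\varepsilon R$ contribute.

By Cauchy–Schwarz, $\varphi(hD)e^{-itH/h}\varphi(hD)$ has kernel $O(h^{-n})$. So the $b_0$ piece of the integral has kernel $O(h^{\frac{n+1}2-n})=O(h^{-\frac{n-1}2})$.

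In the piece with index $r$, dilate both $t$ and $x$ by $r$. This turns $H$ into an operator of the form (1), with parameter $h/r$ and coefficients $a(r\,\cdot)$, $m(r\,\cdot)$. By (5), their first derivatives are at most $C_\gamma r/R$. Their derivatives of order $|\gamma|\ge2$ are at most
$$C_\gamma(r/R)^{1+|\gamma|/2}(h/r)^{-(|\gamma|-2)/2}.$$
So (2) holds with $h/r$ in place of $h$. The time weight becomes $r^\zeta$ times $t^{\zeta-1}e^{-rt/R}\theta(rt/R)b(t)$, and the latter function has $C^{n+2}$ norm $O(|\zeta|^{n+2})$. By Lemma 2, this piece has kernel at most a constant times
$$|\zeta|^{n+2}\,r^{\frac{n+1}2}\,r^{-n}\,(h/r)^{-\frac{n-1}2}\Big(\mathbf 1_{\{r/C\le|x-y|\le Cr\}}+(h/r)^{1/2}\Big).$$
The powers of $r$ in front cancel, and the last factor has bounded sum over dyadic $r\ge h$. Since $|1/\Gamma(\zeta)|\lesssim e^{C|\zeta|}$ on this line, (7) follows.

**Interpolation.** Let $W\ge0$ be a simple function with $\|W\|_{L^{n+1}}=1$, and set $W^\zeta=0$ where $W=0$. The operators $e^{\zeta^2}W^\zeta G_\zeta W^\zeta$ are compact, since $W^\zeta\varphi(hD)$ is Hilbert–Schmidt. By (6), their norm is $O(1)$ for $\operatorname{Re}\zeta=0$. By (7), their Hilbert–Schmidt norm is $O(h^{-(n-1)/2})$ for $\operatorname{Re}\zeta=\frac{n+1}2$. So (S) gives $\|WG_1W\|_{\mathfrak S^{n+1}}\lesssim h^{-1/p}$. By (6) again,
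$$\|S^*W^2S\|_{\mathfrak S^{n+1}}=\|WSS^*W\|_{\mathfrak S^{n+1}}\lesssim R^{-1}h^{-1/p}.$$

**Duality.** Let $\kappa_i>0$ be the nonzero eigenvalues of $S^*W^2S$, with orthonormal eigenvectors $\psi_i$. The weights $c_{ij}=|\langle f_j,\psi_i\rangle|^2$ satisfy $\sum_jc_{ij}\le1$ and $\sum_ic_{ij}\le\|f_j\|^2$. Hölder's inequality with these weights gives
$$\int W^2\sum_j\nu_j|Sf_j|^2=\sum_{i,j}\kappa_i\nu_jc_{ij}\le\Big(\sum_i\kappa_i^{n+1}\Big)^{\frac1{n+1}}\Big(\sum_j\nu_j^\alpha\|f_j\|^2\Big)^{1/\alpha}.$$
Since $\|W^2\|_{L^{p'}}=1$, taking the supremum over $W$ finishes the proof. ∎

## 4. Mass in a small ball

**Lemma 4.** *Let $h,T>0$. Suppose $|\nabla(a,m)|\lesssim1/T$, and let $L=-h^2\operatorname{div}(a\nabla\,\cdot)-m$. For a Schwartz function $w$, put $\mathcal E=|w|^2+|h\nabla w|^2$. Then for every ball $B_r$ of radius $r\ge h$,*
$$\frac1r\int_{B_r}\mathcal E\lesssim J:=\frac1T\int_{\mathbb R^n}\Big(\mathcal E+\frac{T^2}{h^2}|Lw|^2\Big).$$

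*Proof.* We may assume that $w$ is real. After an affine change of variables of bounded distortion, we may also assume that the ball is centered at $0$ and that $a(0)=I$. Put
$$d=(r^2+|x|^2)^{1/2},\qquad X=\frac xd,\qquad\omega=\frac{r^2}{d^3},\qquad\kappa=\tfrac12(\operatorname{div}X-\omega).$$
The Jacobian $X'$ is symmetric with eigenvalues $\omega$ and $1/d$, so $\omega\le X'\le1/d$. Also $|\kappa|\lesssim1/h$ and $|\nabla\kappa|\lesssim d^{-2}$.

Write $\xi=h\nabla w$ and $\mathcal L=a\xi\cdot\xi-mw^2$. Integration by parts gives
$$\int(Lw)\,X\cdot\nabla w=\int\Big(a\xi\cdot X'\xi-\tfrac12(\operatorname{div}X)\mathcal L\Big)+O\Big(\frac1T\int\mathcal E\Big),$$
$$\int(Lw)\,\kappa w=\int\kappa\mathcal L+O\Big(h\int d^{-2}\mathcal E\Big).$$
The first error comes from $X\cdot\nabla$ falling on $a$ and $m$, and the second from $\nabla\kappa$. Both left sides are $O\big(h^{-1}\int|Lw|\,\mathcal E^{1/2}\big)=O(J)$.

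Add the two identities. Since $|a-I|\lesssim d/T$, the resulting integrand satisfies
$$a\xi\cdot X'\xi-\tfrac12\omega\mathcal L\ \ge\ \tfrac12\omega\big(|\xi|^2+mw^2\big)-C\mathcal E/T .$$
As $\omega\gtrsim1/r$ on $B_r$, we obtain
$$\frac1r\int_{B_r}\mathcal E\lesssim J+h\int d^{-2}\mathcal E .$$
Let $\mathcal N=\sup_{r\ge C_0h}r^{-1}\int_{B_r}\mathcal E$, which is finite. For $r\ge C_0h$, a dyadic decomposition gives $\int d^{-2}\mathcal E\lesssim\mathcal N/r$. Hence $\mathcal N\lesssim J+\mathcal N/C_0$, and so $\mathcal N\lesssim J$ for a large constant $C_0$. For $h\le r\le C_0h$, enlarge the ball. ∎

## 5. Proof of the Theorem

Set
$$h=\lambda^{-1},\qquad R=h^{\frac{2-s}{2+s}},\qquad T=h^{(1-s)_+},\qquad\ell=\sqrt{hR}.$$
Then
$$h\le\ell\le R\le T\le1,\qquad\ell^s=h/R,\qquad h^s\le h/T .$$

For $\nu_j\ge0$ and cubes $Q$ of side $R$ we shall prove
$$\|\rho\|_{L^\infty(M)}\lesssim T^{-1}h^{1-n}\|\nu\|_{\ell^\infty},\tag{8}$$
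$$\|\rho\|_{L^p(Q)}\lesssim T^{-1}h^{-1/p}\|\nu\|_{\ell^\alpha},\qquad\|\rho\|_{L^p(M)}\lesssim(T/R)^{1/p}\,T^{-1}h^{-1/p}\|\nu\|_{\ell^\alpha}.\tag{9}$$
They extend to complex $\nu_j$ by taking absolute values. They are exactly the cases $q=\infty$ and $q=q_n$ of the Theorem, and the case $q=2$ is trivial. On each side of $q_n$, the functions $\delta(q)$, $\delta_s(q)$ and $1/\alpha(q)$ are affine in $1/q$. So Riesz–Thorin, applied to the linear map $\nu\mapsto\rho$, gives all other $q$.

### Step 1. Localization

Take a finite partition of unity $\sum\chi^2=1$ subordinate to charts, and fix one $\chi$. Near $\operatorname{supp}\chi$, put $m=\sqrt{\det g}$ and $a=m\,g^{-1}$. Extend them to uniformly elliptic $C^s$ coefficients on $\mathbb R^n$.

For $0<\tau\le1$, let $a_\tau,m_\tau$ be their convolutions with $\tau^{-n}k(\cdot/\tau)$, and put
$$L_\tau=-h^2\operatorname{div}(a_\tau\nabla\,\cdot)-m_\tau .$$
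Since $k\ge0$, the ellipticity bounds are preserved. The new coefficients have Fourier support in $|\xi|\le1/\tau$. Since $k$ is even, Taylor's formula gives
$$|(a,m)-(a_\tau,m_\tau)|\lesssim\tau^s,\qquad|\partial^\gamma(a_\tau,m_\tau)|\lesssim_\gamma\tau^{-(|\gamma|-s)_+}.\tag{10}$$
In particular $|\nabla(a_\tau,m_\tau)|\lesssim1/T$ for $\tau\ge h$.

Write $\|v\|_\pm=\|\langle hD\rangle^{\pm1}v\|$. For functions with frequencies $O(1/h)$, both norms are comparable to $\|v\|$.

Let $u\in E_\lambda$ with $\|u\|=1$. Then $\|h\nabla u\|\lesssim1$ and $\|(h^2P-1)u\|\le3h/T$. For $v=\chi u$ we have $\|v\|_+\lesssim1$ and
$$-h^2\operatorname{div}(a\nabla v)-mv=\chi m(h^2P-1)u-h^2a\nabla\chi\cdot\nabla u-h^2\operatorname{div}(u\,a\nabla\chi).$$
Together with (10), this gives $\|L_hv\|_-\lesssim h/T$.

Split
$$v=w+w',\qquad w=\varphi(4hD)v .$$
The function $w$ is Schwartz, because $v$ has compact support. By Schur's test, the commutators of $\varphi(4hD)$ with $a_h$ and $m_h$ have norm $O(h/T)$. Hence
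$$\|L_hw\|_-+\|L_hw'\|_-\lesssim h/T .$$
The function $L_hw$ has frequencies $O(1/h)$. The function $w'$ has frequencies $|h\xi|\ge2\Lambda$, so
$$\langle L_hw',w'\rangle\ge\Lambda^{-1}\|h\nabla w'\|^2-\Lambda\|w'\|^2\gtrsim\|w'\|_+^2 .$$
Therefore
$$\|L_hw\|+\|w'\|\lesssim h/T.\tag{11}$$
With $\mathcal E=|w|^2+|h\nabla w|^2$, Lemma 4 applied to $L_h$ now gives
$$\int_{B_r}\mathcal E\lesssim r/T\qquad\text{for every ball of radius }r\ge h.\tag{12}$$

### Step 2. The $L^\infty$ bound

Apply (11) and (12) in each chart. They show that every $u\in E_\lambda$ satisfies $\|u\|^2_{L^2(B)}\lesssim(h/T)\|u\|^2$ on every ball $B\subset M$ of radius $h$.

Let $\|u\|=1$ and $U(t,\cdot)=e^{t\sqrt P}u$. For $|t|\le h$, this function lies in $E_\lambda$ and has norm $O(1)$. In each chart it solves the elliptic equation
$$\partial_t(m\,\partial_tU)+\operatorname{div}(a\nabla U)=0 .$$
Apply (M) in $n+1$ variables, on balls of radius comparable to $h$ centered on $\{t=0\}$. Since $U$ is continuous in $t$, we get
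$$\|u\|_{L^\infty}^2\lesssim h^{-n-1}\cdot h\cdot h/T=T^{-1}h^{1-n}.\tag{13}$$
This proves (8), because $\sum_j|u_j(x)|^2=\sup_{\|c\|_{\ell^2}=1}\big|\sum_jc_ju_j(x)\big|^2$.

### Step 3. High frequencies

Write $\chi u_j=w_j+w_j'$ as in Step 1. It suffices to prove (9) in $\mathbb R^n$ for each of
$$\rho_0=\sum_j\nu_j|w_j|^2,\qquad\rho'=\sum_j\nu_j|w_j'|^2 .$$

By (11), $\|\rho'\|_{L^1}\lesssim(h/T)\|\nu\|_{\ell^1}$. The linear map $u\mapsto w'$ is uniformly bounded on $L^\infty$. So (13) gives $\|\rho'\|_{L^\infty}\lesssim(h/T)h^{-n}\|\nu\|_{\ell^\infty}$, as at the end of Step 2.

Now use Riesz–Thorin, together with $n/p'=1+1/p$ and $\alpha<p$:
$$\|\rho'\|_{L^p(\mathbb R^n)}\lesssim(h/T)\,h^{-n/p'}\|\nu\|_{\ell^p}\le T^{-1}h^{-1/p}\|\nu\|_{\ell^\alpha}.$$
Since $R\le T$, both bounds in (9) hold for $\rho'$.

### Step 4. Low frequencies

Define $H$ by (1) with the coefficients $a_\ell,m_\ell$. These satisfy (5). Indeed, by (10) their first derivatives are $O(1/T)=O(1/R)$, and for $|\gamma|\ge2$,
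$$\ell^{s-|\gamma|}=R^{-|\gamma|}(R/h)^{(|\gamma|-2)/2}.$$

Tile $\mathbb R^n$ by cubes $Q$ of side $R$ and center $x_Q$. Put
$$k_Q(x)=k\Big(\frac{x-x_Q}R\Big),\qquad\omega_Q(x)=\Big\langle\frac{x-x_Q}R\Big\rangle^{-n}.$$
Define linear maps $A_Q:E_\lambda\to L^2(\mathbb R^n)$ by
$$A_Qu=(1+iRH/h)(k_Qw).$$
The function $k_Qw$ has frequencies $|h\xi|\le K/2+1\le K$. Multiplication by $a_\ell$ increases this bound by at most $1$. So the cutoffs in $S$ and $H$ act trivially, and
$$SA_Qu=k_Qw,\qquad H(k_Qw)=L_\ell(k_Qw).\tag{14}$$

By the product rule, $k_QL_hw-L_\ell(k_Qw)=\phi_0+h\operatorname{div}\phi_1$, where
$$\phi_0=(m_\ell-m_h)k_Qw+h^2a_h\nabla k_Q\cdot\nabla w,$$
$$\phi_1=(a_\ell-a_h)\,h\nabla(k_Qw)+hw\,a_h\nabla k_Q .$$
Since $\ell^s=h/R$, (10) gives $|\phi_0|+|\phi_1|\lesssim(h/R)\,\omega_Q\,\mathcal E^{1/2}$. The function $k_QL_hw-L_\ell(k_Qw)$ has frequencies $O(1/h)$, so its $L^2$ norm is $\lesssim\|\phi_0\|+\|\phi_1\|$. Hence, for $\|u\|=1$,
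$$\|A_Qu\|^2\lesssim\int\omega_Q^2\Big(\mathcal E+\frac{R^2}{h^2}|L_hw|^2\Big).$$

By (11), $(R/h)^2\|L_hw\|^2\lesssim(R/T)^2\le R/T$. By (12) and a dyadic decomposition, $\int\omega_Q^2\,\mathcal E\lesssim R/T$. Also $\sum_Q\omega_Q^2\lesssim1$ and $\int\mathcal E\lesssim1$. Thus, with $\vartheta=CR/T$ for a suitable constant $C$,
$$\|A_Qu\|^2\le\vartheta\|u\|^2,\qquad\sum_Q\|A_Qu\|^2\lesssim\|u\|^2\qquad(u\in E_\lambda).\tag{15}$$

Normalize $\|\nu\|_{\ell^\alpha}=1$ and put $c_Q=\vartheta^{-1}\sum_j\nu_j^\alpha\|A_Qu_j\|^2$. By (15),
$$c_Q\le1,\qquad\sum_Qc_Q\lesssim T/R .$$
The functions $f_j=\vartheta^{-1/2}A_Qu_j$ satisfy the hypothesis of Proposition 3, since by Bessel's inequality
$$\sum_j|\langle f_j,\psi\rangle|^2\le\vartheta^{-1}\|A_Q^*\psi\|^2\le\|\psi\|^2 .$$
By (14), $|w_j|^2\lesssim\vartheta|Sf_j|^2$ on $Q$. Proposition 3 therefore gives
$$\|\rho_0\|_{L^p(Q)}\lesssim\vartheta R^{-1}h^{-1/p}c_Q^{1/\alpha}\lesssim T^{-1}h^{-1/p}c_Q^{1/p},$$
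where the last step uses $c_Q\le1$ and $\alpha<p$.

An arbitrary coordinate cube of side $R$ meets $O(1)$ tiles in each chart, so $c_Q\le1$ gives the first bound in (9). Taking $p$-th powers and summing over $Q$ gives the second. This completes the proof of the Theorem. ∎

## References

[CNS] J.-C. Cuenin, N. N. Nguyen, X. Su, *Spectral cluster bounds for orthonormal functions on manifolds with nonsmooth metrics*, arXiv:2505.05904.

[CNS2] J.-C. Cuenin, N. N. Nguyen, X. Su, *Orthonormal spectral cluster bounds on manifolds with nonpositive curvature*, arXiv:2606.12964.

[FS1] R. L. Frank, J. Sabin, *Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates*, Amer. J. Math. 139 (2017).

[FS2] R. L. Frank, J. Sabin, *Spectral cluster bounds for orthonormal systems and oscillatory integral operators in Schatten spaces*, Adv. Math. 317 (2017).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

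[JXZ] H. Ji, L. Xu, A. Zhang, *Almost-orthogonal Strichartz estimates and radial improvements*, arXiv:2609.30726.

[KST] H. Koch, H. F. Smith, D. Tataru, *Sharp $L^q$ bounds on spectral clusters for Hölder metrics*, Math. Res. Lett. 14 (2007).

[KT] H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).

[PV] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[Sm1] H. F. Smith, *Spectral cluster estimates for $C^{1,1}$ metrics*, Amer. J. Math. 128 (2006).

[Sm2] H. F. Smith, *Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics*, Math. Res. Lett. 13 (2006).

[So] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988).
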